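# Baxterisation at Arbitrary Interaction Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao and Fukai recently carried Jones' Baxterisation over to medium-range spin chains. They found one solution of their extended Yang-Baxter equation, in the chromatic algebra of 3-colouring, and conjectured that any solution gives commuting local charges on periodic chains in every representation. We prove this conjecture for every algebra and every interaction range. We then show that each regular nearest-neighbour R matrix conserving the number of vacancies produces a solution of every range. In the chromatic algebra this gives an infinite series of R matrices in closed form, whose first member is that of Miao and Fukai. Finally, we solve both families of Hamiltonians at the level of the algebra. The first splits into momentum sectors of twisted XXZ chains, which determines its spectrum on the three-state antiferromagnet and on the Rydberg-blockade ladder. The second is solved by a Bethe ansatz that is complete for generic parameters.

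## I. Introduction

The exact solution of a quantum spin chain usually starts from an R matrix obeying the Yang-Baxter equation [1–3]. A trace over an auxiliary space turns the R matrix into commuting transfer matrices, and their logarithms generate local charges.

Jones' Baxterisation [4] looks for the R matrix inside an abstract algebra, so that one calculation serves all representations. The price is that there need not be an auxiliary space to trace over. The transfer matrices then commute only up to boundary terms, and closing the chain requires a separate argument [5].

For interactions beyond nearest neighbours, a Lax formalism was developed by Gombor and Pozsgay [6]. A central example is the folded XXZ chain [7, 8]. Pozsgay, Gombor and Hutsalyuk [9] generalised it to spin-1/2 chains of hard rods of any length $\ell$, treating $\ell=2$ in detail and $\ell=3$ briefly. We know of no R matrix, and no proof of the Yang-Baxter equation, for general $\ell$.

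Miao and Fukai [10] joined these two subjects. They formulated an extended Yang-Baxter equation corresponding to $\ell=2$, and found a solution in the chromatic algebra of 3-colouring $\mathrm{CA}_3$ [11], verified by computer algebra. They conjectured that the two resulting families of Hamiltonians are integrable on periodic chains in any representation. They also asked for the spectra, for further solutions, and for longer ranges.

We obtain three results.

1. The conjecture holds. For any solution of any range, the first $\lfloor L/\ell\rfloor-1$ local charges commute in the periodic algebra on $L\ge4\ell$ sites (Theorem 1).
2. Any regular R matrix conserving the number of vacancies yields an explicit solution for every $\ell$ (Theorem 2). In particular, $\mathrm{CA}_3$ contains a solution for every even $\ell$ (Theorem 3). No computer algebra is needed.
3. For the solutions in $\mathrm{CA}_3$, the first family of Hamiltonians reduces to twisted XXZ chains in every finite-dimensional representation (Theorem 4). The second is solved by a generically complete Bethe ansatz (Theorem 5).

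Several ingredients come from earlier work. The proof of Theorem 1 uses Yang's scattering operators [1, 12]; related commuting families in Hecke algebras appear in Ref. [13]. The compression of rods into single letters, and the conserved pattern it leaves behind, are known from diffusing dimers [14] and from Refs. [7–9, 15]. We combine this compression with Zamolodchikov-Faddeev exchange relations [16]. The result resembles the factorising twists of Ref. [17].

Section II fixes the framework, and Sec. III proves the conjecture. The general construction is given in Sec. IV and applied to $\mathrm{CA}_3$ in Sec. V. Section VI treats the spectra, and Sec. VII lists open questions. Two proofs are deferred to the appendices.

## II. Extended Baxterisation

We recall the framework of Ref. [10], leaving the range $\ell\ge1$ free. Let $\mathcal A$ be a unital complex algebra generated by subalgebras $\mathcal A_j$. We attach to $\mathcal A_j$ the *window* of sites $[j,j+\ell]$, and assume that subalgebras with disjoint windows commute. An element *lives on* an interval if it is generated by the $\mathcal A_j$ whose windows lie in that interval. No tensor-product structure is assumed. On a periodic chain, $j\in\mathbb Z_L$, and we always take
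$$k=\lfloor L/\ell\rfloor\ge4 .$$

A *solution* consists of Lax operators $\check L_j(u)\in\mathcal A_j$ and R matrices $\check R_j(u,v)$ living on $[j,j+2\ell-1]$, such that
$$\check R_j(u_2,u_3)\check R_{j+\ell}(u_1,u_3)\check R_j(u_1,u_2)=\check R_{j+\ell}(u_1,u_2)\check R_j(u_1,u_3)\check R_{j+\ell}(u_2,u_3),\tag{1}$$
$$\check R_{j+1}(u,v)\check L_j(u)\check L_{j+\ell}(v)=\check L_j(v)\check L_{j+\ell}(u)\check R_j(u,v),\tag{2}$$
$$\check L_j(0)=1,\qquad \check R_j(u,u)=1.\tag{3}$$
Jones' setting is $\ell=1$, and that of Miao and Fukai is $\ell=2$.

*Charges.—* There are two families of transfer matrices,
$$T(u)=\overleftarrow{\prod_j}\,\check L_j(u),\qquad \tilde T(u,v_0)=\overleftarrow{\prod_i}\,\check R_{1+i\ell}(u,v_0),\tag{4}$$
where larger indices stand to the left. For the first family, we assume that all operators have power series expansions about zero. For the second, we expand about $v_0$ and take $L=k\ell$.

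The Baker-Campbell-Hausdorff formula writes $\log T(u)$ as a sum of nested commutators of the $\log\check L_j(u)$. A term of order $u^m$ involves at most $m$ distinct indices, and vanishes unless consecutive ones differ by at most $\ell$. For $m<k$, the charge $Q^{(m)}$ is the sum of these local terms over all positions on the ring. We define $\tilde Q^{(m)}$ in the same way from the order $(u-v_0)^m$ of $\log\tilde T$. The Hamiltonians of Ref. [10] are $Q^{(1)}$ and $\tilde Q^{(1)}$.

*Tilings.—* A *tiling* divides the chain into single sites $\circ$ and *blocks* $[u]$. A block consists of $\ell$ consecutive sites and carries a parameter $u$. To each exchange of neighbouring tiles we attach an operator,
$$[u][v]\xrightarrow{\ \check R_j(u,v)\ }[v][u],\qquad [u]\circ\xrightarrow{\ \check L_j(u)\ }\circ[u],\qquad \circ[u]\xrightarrow{\ \check L_j(u)^{-1}\ }[u]\circ,\tag{5}$$
where $j$ is the leftmost site involved. Two single sites are exchanged by the identity. Equations (1) and (2) say that the two ways of reversing $[u_1][u_2][u_3]$, or $[u][v]\circ$, give the same operator.

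## III. Charges on Periodic Chains

**Theorem 1.** *For any solution on $\mathbb Z_L$, the charges $Q^{(1)},\dots,Q^{(k-1)}$ commute with each other in $\mathcal A$. If $L=k\ell$, so do $\tilde Q^{(1)},\dots,\tilde Q^{(k-1)}$.*

For $\ell=2$ this is the conjecture of Ref. [10]. Linear independence of the charges depends on the representation, and is not part of the statement. The proof has three steps.

*Normalisation.—* Put $\delta=1$ for the first family. For the second, put $\delta=\ell$ and restrict $j$ to $1+\ell\mathbb Z$. Suppose that power series $Y_j$ live on $[j,j+2\ell-1]$ and obey $Y_{j+\delta}X_j=X_jY_j$, where $X_j$ has constant term 1. Then $Y_j$ is central and independent of $j$. Indeed, if this holds below degree $n$, the terms of degree $n$ give $Y^{(n)}_{j+\delta}=Y^{(n)}_j$. Since $k\ge4$, every window is disjoint from one of the intervals $[j,j+2\ell-1]$, so this common value is central.

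We apply this to $g_j(u,v)=\check R_j(v,u)\check R_j(u,v)$. For the first family, take $X_j=\check L_j(u)\check L_{j+\ell}(v)$ and use Eq. (2) twice. For the second, take $X_j=\check R_j(u,v)$ and use Eq. (1) with $u_1=u_3$. Thus $g=g_j$ is central. It is also symmetric in $u,v$, because $g(u,v)$ and $g(v,u)$ are conjugate. Replacing $\check R$ by $g^{-1/2}\check R$ preserves Eqs. (1)–(3) and gives
$$\check R_j(v,u)\check R_j(u,v)=1.\tag{6}$$

For the first family, define $Y_j$ by
$$\check R_j(u,0)=\check L_{j+\ell-1}(u)\cdots\check L_j(u)\,Y_j.\tag{7}$$
Equation (2) at $v=0$ gives $Y_{j+1}\check L_j(u)=\check L_j(u)Y_j$, so $Y_j$ is central too. Central factors add only central terms to the charges, and we may ignore them.

*Scattering operators.—* Tile the ring with blocks $[u_1],\dots,[u_k]$ and $L-k\ell$ single sites. Exchanges of neighbouring tiles generate an affine symmetric group, acting by periodic permutations on the universal cover. Its defining relations are the Coxeter relations [18, Sec. 8.3], and the operators (5) respect them:

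- An exchange performed twice gives 1, by Eq. (6).
- Exchanges of disjoint pairs commute, since they live on disjoint intervals.
- The product around the hexagon formed by the six orderings of three adjacent tiles is 1. This is Eq. (1) for three blocks and Eq. (2) for two. It is trivial for at most one block.

Hence the operator of a sequence of exchanges depends only on the initial tiling and on the resulting periodic permutation.

Let $B_i$ be the operator that carries block $i$ to the right through all the other tiles. For every $i$, the outcome is the initial tiling shifted by $-\ell$. Thus $B_1^{-1}B_i$ belongs to a sequence that restores the tiling. On the cover, for $i\neq1$, this sequence moves block $i$ by $L$, moves block 1 by $-L$, and fixes the other tiles. Such periodic permutations commute. Therefore the operators $B_1^{-1}B_i$ commute with each other.

*Interpolation.—* To the tile starting at site $a$, attach the factor $\check R_{a-\ell}(u,u_i)$ if it is the block $[u_i]$, and $\check L_{a-\ell}(u)$ if it is a single site. For a non-empty set $J\subseteq\{1,\dots,k\}$, delete the factors of the blocks in $J$, and multiply the rest in the order (4) along each remaining arc. Different arcs commute, because $\ell$ or more indices are missing between them. Call the total product $T_J(u)$. By construction and by Eq. (3),
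$$T_{\{i\}}(u_i)=B_i,\qquad T_J(u_i)=T_{J\cup\{i\}}(u_i).$$

Now define the power series
$$F(u)=\sum_{J\neq\emptyset}(-1)^{|J|-1}\log\left(B_1^{-1}T_J(u)\right).\tag{8}$$
At $u=u_i$ all terms cancel in pairs except $J=\{i\}$, so $F(u_i)=\log(B_1^{-1}B_i)$. These $k$ values commute. So do the divided differences
$$F_m=\sum_{i=1}^{m+1}\frac{F(u_i)}{\prod_{i'\le m+1,\ i'\ne i}(u_i-u_{i'})},\qquad m<k,\tag{9}$$
which are again power series in $u_1,\dots,u_k$.

Set all $u_i=0$. Then $B_1=1$, and $F_m$ becomes the coefficient of $u^m$ in $\sum_J(-1)^{|J|-1}\log T_J(u)$. By Eq. (7), $T_J(u)$ is now the ordered product of the $\check L_j(u)$ with $j+\ell$ outside the blocks in $J$.

A local term of order $m<k$ has at most $m$ indices $j$, so the set $J_0$ of blocks containing none of the sites $j+\ell$ is non-empty. Its indices cannot jump across a block, so it occurs in $\log T_J$ exactly when $J\subseteq J_0$. Its total weight is
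$$\sum_{\emptyset\ne J\subseteq J_0}(-1)^{|J|-1}=1.$$
Hence $F_m$ reduces to $Q^{(m)}$, up to a central term. For the second family there are no single sites, and setting all $u_i=v_0$ gives $\tilde Q^{(m)}$ in the same way. This proves Theorem 1. ∎

## IV. Solutions of Arbitrary Range

Let $V$ have basis $0,1,\dots,d$. We call $0$ a *vacancy* and the other letters *particles*. Let $\check r(u,v)\in\mathrm{End}(V\otimes V)$ be holomorphic near the origin, obey Eq. (1) with $\ell=1$ and $\check r(u,u)=1$, and conserve the number of vacancies. We normalise it by $\check r|00\rangle=|00\rangle$. The product $\check r(v,u)\check r(u,v)$ is a scalar by the first step of Sec. III, and therefore equals 1.

Define $\check L(u)$ on words of length $\ell+1$ as follows.

- **(a)** On the words $0^\ell a$ and $a0^\ell$ with $a\ne0$, it acts as $\check r(u,0)$ does on $0a$ and $a0$.
- **(b)** If a word ends in a particle and contains another one, it applies $\check r(u,0)$ to the labels of the last two particles, keeping their positions.
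- **(c)** It fixes all other words.

**Theorem 2.** *For every such $\check r$ and every $\ell\geq1$, this Lax operator and the R matrix (13) below satisfy Eqs. (1)–(3) and (6).*

Examples include the Hecke-type R matrices of $U_q(\mathfrak{gl}_{d+1})$ [19] and the Perk-Schultz models [20]. In the resulting Hamiltonians, a *rod* $0^\ell$ moves as a vacancy did in the original chain. Two consecutive particles interact whenever fewer than $\ell$ vacancies separate them.

To prove the theorem, we attach an invertible map $\Phi_\tau$ to each tiling $\tau$, in such a way that every operator in Eq. (5) is a ratio of two of these maps.

*Compression.—* Write a word on an open chain as
$$w=0^{g_0}a_10^{g_1}\cdots a_N0^{g_N},\qquad g_p=\ell m_p+\rho_p,\quad 0\le\rho_p<\ell,$$
with particles $a_p$. Its *pattern* is $\rho(w)=(\rho_0,\dots,\rho_N)$, and its *compression* is
$$\hat w=0^{m_0}a_10^{m_1}\cdots a_N0^{m_N}.$$
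The length and the pattern fix the number of rods $M=\sum_pm_p$. For a given length and pattern, $w\mapsto\hat w$ is a bijection onto the words with $N$ particles and $M$ vacancies.

A tiling $\tau$ assigns a parameter to each letter of $\hat w$:

- A block $[u]$ containing particles gives $u$ to its last particle.
- An empty block $[u]$ lies in some run $0^{g_p}$, and gives $u$ to one of the vacancies in $0^{m_p}$. Different blocks use different vacancies, which is possible because the run contains at most $m_p$ blocks.
- All remaining letters receive the parameter 0.

Call the resulting list $\xi(w,\tau)$. It consists of the block parameters, each used once, padded with zeros. It is defined up to permutations within runs of vacancies.

*Coherent families.—* Given $n$ parameters near zero, a *coherent family* assigns to each ordering $\xi$ of them a vector $\Psi_\xi\in V^{\otimes n}$, such that
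$$\Psi_{(\dots,v,u,\dots)}=\check r_i(u,v)\,\Psi_{(\dots,u,v,\dots)}\tag{10}$$
when $u,v$ occupy places $i,i+1$. By the Yang-Baxter equation, unitarity and regularity, one member can be chosen freely and determines all the others. Since $\langle00|\check r=\langle00|$, a component $\Psi_\xi(\hat w)$ is symmetric in the parameters of each run of vacancies.

Fix the length of the chain and the block parameters. A *state* $\Psi$ consists of one coherent family $\Psi^\rho$ for each pattern $\rho$. This family is supported on words with the corresponding $N$ and $M$, and its parameters are the block parameters padded with zeros. We define a linear map from states to vectors of the uncompressed chain by
$$(\Phi_\tau\Psi)(w)=\Psi^{\rho(w)}_{\xi(w,\tau)}(\hat w).\tag{11}$$
Use one member of each family as coordinates. Then $\Phi_\tau$ is a holomorphic square matrix. When all parameters vanish, it is the bijection $(\rho,\hat w)\mapsto w$. Hence $\Phi_\tau$ is invertible near zero.

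**Lemma 1.** *Let $\tau,\tau'$ be tilings of one interval with the same block parameters, and let $\alpha,\beta$ be tilings placed to its left and right. Then*
$$\Phi_{\alpha\tau'\beta}=\left(1\otimes\Phi_{\tau'}\Phi_\tau^{-1}\otimes1\right)\Phi_{\alpha\tau\beta}.\tag{12}$$

*Proof.* Fix a state $\Psi$ of the whole chain, and words $w_-,w_+$ on the two outer intervals. It suffices to find one state $\Psi'$ of the middle interval such that
$$(\Phi_{\alpha\tau\beta}\Psi)(w_-ww_+)=(\Phi_\tau\Psi')(w)\quad\text{for all }w,$$
and such that the same holds for $\tau'$.

First let $w$ range over the words with a fixed pattern $\rho$ and $N\ge1$. Suppose that $w_-$ ends in exactly $g$ vacancies. The run crossing the left junction has length $g+\rho_0+\ell m_0$. It compresses to $\lfloor(g+\rho_0)/\ell\rfloor+m_0$ vacancies, and its remainder is independent of $m_0$. The right junction behaves in the same way. Thus the pattern $\rho'$ of $w_-ww_+$ is independent of $w$, and its compression is $z_-\hat wz_+$, with fixed words $z_\pm$.

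The empty blocks of $\alpha$ in the crossing run number at most $\lfloor g/\ell\rfloor$, so their parameters can be placed in $z_-$. The same applies to $\beta$ and $z_+$. We may therefore take
$$\xi(w_-ww_+,\alpha\tau\beta)=(\xi_-,\xi(w,\tau),\xi_+),$$
with $\xi_\pm$ independent of $w$ and of the choice between $\tau$ and $\tau'$. The family
$$\Psi'^{\rho}_\xi(\hat w)=\Psi^{\rho'}_{(\xi_-,\xi,\xi_+)}(z_-\hat wz_+)$$
is coherent and has the required property.

If $w$ has no particle, it is the only word with its pattern. All the middle blocks then lie in one run, so the left-hand side has the same value for $\tau$ and $\tau'$. We take $\Psi'^\rho$ to be the constant family with this value. ∎

*Proof of Theorem 2.* Set
$$\check L(u)=\Phi_{\circ[u]}\Phi_{[u]\circ}^{-1},\qquad \check R(u,v)=\Phi_{[v][u]}\Phi_{[u][v]}^{-1}.\tag{13}$$
Equations (3) and (6) are immediate. By Lemma 1, both sides of Eq. (1) equal $\Phi_{[u_3][u_2][u_1]}\Phi^{-1}_{[u_1][u_2][u_3]}$. Both sides of Eq. (2) equal $\Phi_{\circ[v][u]}\Phi^{-1}_{[u][v]\circ}$.

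It remains to identify $\check L$. Each of the cases (a)–(c) is a union of patterns. In cases (a) and (b), passing from $[u]\circ$ to $\circ[u]$ changes the last two parameters from $(u,0)$ to $(0,u)$, and Eq. (10) gives $\check r(u,0)$. In case (c), the same letter carries $u$ in both tilings. ∎

*Closed form.—* By Eq. (10), the list of $n$ parameters $(u,0,\dots,0,v)$ is turned into $(v,0,\dots,0,u)$ by
$$\Xi_n=\check r_1(0,v)\cdots\check r_{n-2}(0,v)\,\check r_{n-1}(u,v)\,\check r_{n-2}(u,0)\cdots\check r_1(u,0).\tag{14}$$
There are three kinds of words on $2\ell$ sites. The word without particles is fixed by $\check R$. If there is no rod, both blocks contain particles, and $\check R$ applies $\Xi$ to the last particle of the first block together with all particles of the second.

Otherwise there is exactly one rod. Deleting it leaves particles at positions $x_1<\dots<x_N$ within the first block. The words $w^{(i)}$ with this pattern, $0\le i\le N$, have particles at
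$$x_1,\dots,x_i,\ x_{i+1}+\ell,\dots,x_N+\ell.\tag{15}$$
The tiling $[u][v]$ gives $u$ to letter $\max(i,1)$ of $\hat w^{(i)}$, and $v$ to the last letter. Take $\Psi_{(u,0,\dots,0,v)}$ as coordinates. Then $\Phi_{[u][v]}$ is the operator $D(u)$ that acts on the words $w^{(i)}$ by $\check r_{i-1}(u,0)\cdots\check r_1(u,0)$, affecting only particle labels. On these words,
$$\check R(u,v)=D(v)\,\Xi_{N+1}\,D(u)^{-1}.\tag{16}$$

## V. Example: Chromatic Algebra of 3-Colouring

We now lift the six-vertex case of Theorem 2 to an abstract algebra.

*Rod algebra.—* Let $\mathcal B_\ell$ be generated by commuting idempotents $P_j$, one for each site, and elements $s_j$, one for each window. The relations are
$$\begin{gathered}s_j^2=E_j:=(P_j-P_{j+\ell})^2\prod_{0<i<\ell}(1-P_{j+i}),\qquad s_j^3=s_j,\\ s_jP_i=P_{i'}s_j,\qquad [s_i,s_j]=0\ \text{ for disjoint windows},\end{gathered}\tag{17}$$
where $i\mapsto i'$ transposes $j$ and $j+\ell$. We take $\mathcal A_j$ to be generated by $s_j,P_j,\dots,P_{j+\ell}$. In the *spin representation*, $P_j$ reads the $j$-th letter of a binary word. The element $s_j$ performs the *hop* $10^\ell\leftrightarrow0^\ell1$ in its window, and annihilates all other words.

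The algebra $\mathrm{CA}_3$ has generators $S_j$ and commuting idempotents $P_j$. Generators at distance two or more commute. Of the remaining relations [11], we need only
$$S_j^2=1-P_j,\qquad S_jP_j=P_jS_j=0,\qquad P_jS_{j\pm1}=S_{j\pm1}(1-P_j).$$
For even $\ell$, the relations (17) are realised in $\mathrm{CA}_3$ by
$$s_j=E_j\,S_{j+1}S_{j+3}\cdots S_{j+\ell-1}.\tag{18}$$
To see this, let $G$ be the product of the commuting $S$'s. It turns $P_j$ and $P_{j+\ell}$ into their complements and commutes with every other $P_i$, so it commutes with $E_j$. The first three relations follow from $E_jG^2=E_j$ and $E_j(1-P_j)=E_jP_{j+\ell}$. The last holds because every $S$ in Eq. (18) lies strictly inside the window. For $\ell=2$, $s_j$ is the generator $\widetilde S_{j+1}$ of Ref. [10].

Let $e_w$ be the joint projector of the $P_j$ onto the word $w$. By Eq. (17), $s_je_w=e_{w'}s_j$ if the hop at $j$ takes $w$ to $w'$, and $s_je_w=0$ if that hop is unavailable. Hence $\mathcal B_\ell$ is spanned by the products $s_{j_n}\cdots s_{j_1}e_w$ along allowed sequences of hops.

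**Lemma 2.** *On an open or periodic chain, such a product depends only on $w$ and on the net displacement of each particle.*

The proof is given in Appendix A. On an open chain, the initial and final words determine the displacements. The spanning elements then map to distinct matrix units, so the spin representation is faithful.

*R matrix.—* Put
$$b(u)=\frac{\sin u}{\sin(u+\mu)},\qquad c(u)=\frac{\sin\mu}{\sin(u+\mu)}.$$
For a non-empty set $I=\{x_1<\dots<x_N\}\subseteq[j,j+\ell-1]$, let $E_{j,I}$ be the projector onto the $N+1$ binary words (15) on $[j,j+2\ell-1]$. It is a polynomial in the $P_i$.

**Theorem 3.** *For every $\ell$, the elements*
$$\check L_j(u)=1+b(u)s_j+(c(u)-1)s_j^2,\tag{19}$$
$$\check R_j(u,v)=1+\sum_I\Big[\check L_{x_1}(-v)\cdots\check L_{x_{N-1}}(-v)\,\check L_{x_N}(u-v)\,\check L_{x_{N-1}}(u)\cdots\check L_{x_1}(u)-1\Big]E_{j,I}\tag{20}$$
*satisfy Eqs. (1)–(3) and (6) in $\mathcal B_\ell$. For every even $\ell$, they therefore give a solution in $\mathrm{CA}_3$.*

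*Proof.* Apply Theorem 2 to the six-vertex R matrix [2]. It fixes $|00\rangle$ and $|11\rangle$. On $|01\rangle,|10\rangle$ it has diagonal entries $c(u-v)$ and off-diagonal entries $b(u-v)$. It acts trivially on two particles, so the Lax operator is Eq. (19), $D=1$, and $\check R$ fixes the words without a rod.

In the word (15), the window $[x_p,x_p+\ell]$ contains particle $p$. It contains a second particle unless $i\in\{p-1,p\}$. Thus $\check L_{x_p}$ acts on these words as $\check r_p$ does on their compressions, and Eq. (16) becomes Eq. (20).

This proves the identities in the spin representation, and hence in $\mathcal B_\ell$ on an open chain. Each involves at most $3\ell$ sites, so they also hold on the ring. ∎

For $\ell=2$, the only term with $N=2$ is $\check L_j(-v)\check L_{j+1}(u-v)\check L_j(u)$, acting on $0011$, $1001$ and $1100$. Multiplying out with Eq. (B2), one finds that Eq. (20) is the R matrix of Ref. [10]. The Lax operators agree up to a scalar.

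*Hamiltonians.—* With $\Delta=\cos\mu$, the two families are
$$H=\sin\mu\;Q^{(1)}=\sum_j\left(s_j-\Delta s_j^2\right),\qquad \tilde H(v_0)=\sin\mu\;\tilde Q^{(1)},\tag{21}$$
where $\sin\mu\,\sin(v_0+\mu)\sin(v_0-\mu)\ne0$. Theorem 1 applies to both. In the spin representation, $H$ is the hard-rod Hamiltonian of Ref. [9], so Eq. (20) supplies its R matrix for all $\ell$. In the XXZ representation of $\mathrm{CA}_3$ with $\ell=4$, the hop is ${\uparrow\uparrow\downarrow\uparrow\downarrow\uparrow}\leftrightarrow{\uparrow\downarrow\uparrow\downarrow\uparrow\uparrow}$, together with its spin-reversed image.

## VI. Representations and Spectra

Let $\mathcal H$ be any finite-dimensional representation of $\mathcal B_\ell$ on the ring. It splits according to the classes $C$ of words connected by hops. Both Hamiltonians vanish on words that allow no hop. We therefore fix a class with $N\ge1$ particles and $M\ge1$ rods, and a word $w\in C$.

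*Sectors.—* Lift the particle positions to an increasing sequence $(x_p)_{p\in\mathbb Z}$ with $x_{p+N}=x_p+L$, and write
$$x_p=\ell(n_p-1)+\nu_p,\qquad 1\le\nu_p\le\ell.$$
Hops preserve the residues $\nu_p$. Let $t$ be the least period of the sequence $\nu$. Define $\kappa_1=0$, and let $\kappa_{p+1}-\kappa_p$ be 1 if $\nu_{p+1}>\nu_p$ and 0 otherwise. Then $\kappa=\kappa_{p+t}-\kappa_p$ counts the ascents in one period. The compressed coordinates are
$$y_p=n_p+\kappa_p,\qquad y_{p+1}-y_p=\left\lceil\frac{x_{p+1}-x_p}{\ell}\right\rceil,\qquad y_{p+N}=y_p+\hat L,\tag{22}$$
where $\hat L=N+M$. Evaluating $y_{p+tN}-y_p$ in two ways gives
$$t\hat L-\kappa N=tL/\ell.\tag{23}$$

Let $\tilde C$ be the set of all lifted sequences with the given residues. Equation (22) identifies it with the increasing integer sequences obeying $y_{p+N}=y_p+\hat L$, and hops become unit steps onto empty sites.

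These steps connect any two sequences $y,y'$. If $y_p<y'_p$, the same inequality holds for the rightmost particle of the contiguous cluster containing $p$. That particle exists because $\hat L>N$, and it can step towards its target. The case $y_p>y'_p$ is symmetric.

Two elements of $\tilde C$ describe the same word exactly when they differ by a power of the relabelling $x_p\mapsto x_{p+t}$. Let $\Omega$ be the product of hops, starting from $w$, that takes each particle $p$ to the place of particle $p-t$. By Lemma 2, it is a well-defined invertible operator on $e_w\mathcal H$.

Given a vector in the sector $C$ and $x\in\tilde C$, take its component on the word of $x$, and transport it back to the initial sequence by hops. By Lemma 2, the result $\psi(x)\in e_w\mathcal H$ is independent of the route. This identifies the sector with the functions obeying $\psi((x_{p+t})_p)=\Omega\psi(x)$, on which $s_j$ acts by hopping the argument.

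Bringing $\Omega$ to triangular form, we see that the spectrum in the sector is the union of the spectra on the spaces
$$\mathcal H_{C,\zeta}=\left\{\psi:\tilde C\to\mathbb C\ \middle|\ \psi((x_{p+t})_p)=\zeta\,\psi(x)\right\}.\tag{24}$$
Here $\zeta$ runs over the eigenvalues of $\Omega$, with multiplicity. The representation enters only through these numbers.

*First family.—* Define $(\Sigma\psi)(y)=\psi((y_{p+1})_p)$ and $(U\psi)(y)=\psi((y_p+1)_p)$. The joint eigenspace $\Sigma=\theta$, $U=\omega$ describes $N$ particles on a ring of $\hat L$ sites, with twist $\theta$ and translation eigenvalue $\omega$.

**Theorem 4.** *For all $\Delta$ and $\zeta\ne0$, the space $\mathcal H_{C,\zeta}$ is the direct sum of these eigenspaces over the $tL/\ell$ non-zero solutions of*
$$\theta^N=\omega^{\hat L},\qquad \theta^t=\zeta\,\omega^\kappa.\tag{25}$$
*On each summand, $H$ acts as the XXZ Hamiltonian, i.e. Eq. (21) with $\ell=1$.*

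*Proof.* In the coordinates $y$, $\sum_js_j$ is nearest-neighbour hopping and $\sum_js_j^2$ counts the available steps. So $H$ is the XXZ Hamiltonian, and it commutes with $\Sigma$ and $U$. These two operators commute and obey $\Sigma^N=U^{\hat L}$.

The relabelling sends $y_p$ to $y_{p+t}-\kappa$, so Eq. (24) reads $\Sigma^tU^{-\kappa}=\zeta$. By Eq. (23), $\Sigma^{tL/\ell}$ and $U^{tL/\ell}$ are then non-zero scalars. Hence $\Sigma$ and $U$ are simultaneously diagonalisable, with eigenvalues obeying Eq. (25). The determinant (23) also counts the solutions. ∎

For the spin representation with $\ell=2$, a momentum-dependent twist of this kind appears in the Bethe equations of Ref. [9].

*Second family.—* Now let $L=k\ell$, so that $n_p$ is the block containing particle $p$. Put $\epsilon_p=1$ if $p$ is the last particle of its block, and $\epsilon_p=0$ otherwise. Consider rapidities $\lambda_1,\dots,\lambda_N$ for which $b(\lambda_a)$, $b(\lambda_a-v_0)$ and $b(\lambda_a-\lambda_{a'})$, $a\neq a'$, are finite and non-zero. Define
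$$\psi(x)=\sum_{\pi\in S_N}A_\pi\prod_{p=1}^N\varphi_p(\lambda_{\pi p}),\qquad A_\pi=\prod_{p<q}\frac1{b(\lambda_{\pi q}-\lambda_{\pi p})},\tag{26}$$
where
$$\varphi_p(\lambda)=c(\lambda-\epsilon_pv_0)\,b(\lambda)^{\kappa_p}\,b(\lambda-v_0)^{n_p-1}.$$

**Theorem 5.** *Suppose that, for some $\theta$ and all $a$,*
$$b(\lambda_a)^{\hat L-k}\,b(\lambda_a-v_0)^k=\theta\prod_{a'\ne a}\frac{\sin(\lambda_a-\lambda_{a'}-\mu)}{\sin(\lambda_a-\lambda_{a'}+\mu)},\qquad \theta^t=\zeta\prod_{a'=1}^N b(\lambda_{a'})^\kappa.\tag{27}$$
*Then $\psi\in\mathcal H_{C,\zeta}$ and*
$$\tilde H(v_0)\,\psi=\sum_{a=1}^N\frac{\sin^2\mu}{\sin(\lambda_a-v_0)\sin(\lambda_a-v_0+\mu)}\;\psi.\tag{28}$$
*For $(e^{i\mu},e^{iv_0},\zeta)$ outside a proper algebraic subset of $(\mathbb C^\times)^3$, these vectors span $\mathcal H_{C,\zeta}$.*

The proof is given in Appendix B. At the exceptional parameters, continuity of the characteristic polynomial shows that every eigenvalue is a limit of the energies (28).

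*The four chromatic models.—* It remains to find $\zeta$ in the four representations of $\mathrm{CA}_3$ [10, 11], for even $\ell$. Each has a basis in which $P_j$ is diagonal and $S_j$ permutes the states with $P_j=0$.

- **Ising zigzag ladder.** The basis states are the binary words themselves, and $S_j$ flips the letters $j\pm1$.
- **XXZ chain.** $P_j=1$ when spins $j$ and $j+1$ agree, and $S_j$ exchanges them.
- **Three-state antiferromagnet.** Adjacent colours differ, $P_j=1$ when the colours at $j\pm1$ differ, and $S_j$ changes the colour at $j$.
- **Rydberg-blockade ladder.** A rung is empty ($e$) or occupied ($o$) with a sign $\pm$, and adjacent rungs are not both occupied. Here $P_j=1$ on the triples $eeo$, $oee$ and $e{-}e$. The generator $S_j$ exchanges $eee\leftrightarrow e{+}e$, and flips both signs in $oeo$.

In each case, a basis state is a word $w$ together with a label on each link between consecutive letters. Each letter determines the label on its right from the one on its left, as in Table I.

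| Model | Link label | Letter 0 | Letter 1 |
|---|---|---|---|
| Ising zigzag ladder | a single value | identity | identity |
| XXZ chain | one spin | flip | identity |
| Antiferromagnet | two adjacent colours | $(A,B)\to(B,A)$ | $(A,B)\to(B,C)$ |
| Rydberg ladder | $ee$, $eo$ or $oe$ | $eo\leftrightarrow oe$ | $ee\to eo\to oe\to ee$ |

TABLE I. The permutations of the link labels. Here $A,B,C$ are the three colours in any order.

Let $\gamma_m$ be the permutation obtained by reading the letters at $x_1,\dots,x_{m+1}-1$. The label just left of $x_1$ identifies the basis of $e_w\mathcal H$ with the fixed points of $\gamma_N$.

A hop changes only the links inside its window, and $0^\ell$ acts trivially for even $\ell$. Each particle therefore keeps the label on its left. Hence $\Omega$ is the permutation $\gamma_t$, restricted to the fixed points of $\gamma_N$. Each of its cycles, of length $h\le3$, contributes every $h$-th root of unity once as a value of $\zeta$.

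With Theorem 4, this expresses the full spectrum of $H$ in all four models through XXZ spectra, including multiplicities.

## VII. Summary and Outlook

Extended Baxterisation gives commuting local charges on periodic chains without any trace or auxiliary space. Solutions exist at every range, since each regular R matrix with conserved vacancies generates a whole series of them. The R matrix of Miao and Fukai is the member $\ell=2$ of the six-vertex series, whose spectra are described by Theorems 4 and 5.

Some questions remain. We have proved completeness of the Bethe vectors of $\tilde H(v_0)$ only for generic parameters. The roots of unity occurring in the four chromatic models may be exceptional, in which case part of their spectrum is obtained only as a limit. We have not classified the solutions of Eq. (1), and we have not treated the Bariev model at generic coupling.

## Appendix A: Products of Hops

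We prove Lemma 2. Since $s_j^2e_w=e_w$ for an available hop, a sequence followed by its reverse gives $e_w$. It therefore suffices to show that a sequence in which every particle has zero net displacement gives $e_w$.

Two distinct occurrences of $0^\ell1$ in a word cannot overlap, and neither can two occurrences of $10^\ell$. This has two consequences.

1. Suppose that a left hop is immediately followed by a right hop. In the intermediate word, both windows read $10^\ell$. Either they coincide and the hops cancel, or they are disjoint and the hops commute.
2. Two different right hops available in the same word have disjoint windows. They commute, and each leaves the other available.

By (1), we may assume that all right hops come before all left hops. The sequence is then $\gamma$ followed by the reverse of $\gamma'$. Here $\gamma$ and $\gamma'$ both start at $w$, consist of right hops, and move each particle equally often.

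Let the first hop of $\gamma$ move particle $p$. By (2), this hop stays available along $\gamma'$ until $p$ first moves, and it commutes with all earlier hops of $\gamma'$. It can thus be brought to the front of $\gamma'$. Induction on the length shows that $\gamma$ and $\gamma'$ give the same element of $\mathcal B_\ell$. ∎

## Appendix B: Bethe Ansatz for the Second Family

We prove Theorem 5.

*Exchange relation.—* The standard wave function of the inhomogeneous six-vertex model [2, 3] is
$$\Psi_\xi(y)=\sum_\pi A_\pi\prod_{p=1}^Nc(\lambda_{\pi p}-\xi_{y_p})\prod_{1\le i<y_p}b(\lambda_{\pi p}-\xi_i).\tag{B1}$$
It is a coherent family, as we now check. If places $i,i+1$ are empty, it is symmetric in their parameters $u,v$. If they hold one particle, Eq. (10) reduces to
$$\begin{aligned}c(\alpha+\beta)&=c(\alpha)c(\beta)+b(\alpha)b(\beta)c(\alpha+\beta),\\ b(\alpha+\beta)c(\beta)&=b(\alpha)c(\beta)+c(\alpha)b(\beta)c(\alpha+\beta),\end{aligned}\tag{B2}$$
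with $\alpha=u-v$ and $\beta=\lambda-u$. If they hold two, it reduces to the symmetry in $u,v$ of
$$\frac{c(\lambda-u)\,b(\lambda'-u)\,c(\lambda'-v)}{b(\lambda'-\lambda)}+(\lambda\leftrightarrow\lambda').$$
All three identities follow from the product-to-sum formula for sines.

Apply $\Phi$ for the tiling $[v_1]\cdots[v_k]$, with the particles numbered from the left end. Particle $p$ is letter $y_p$ of the compressed word. It carries the parameter $\epsilon_pv_{n_p}$, and the letters before it carry $v_1,\dots,v_{n_p-1}$ and $\kappa_p$ zeros. We thus obtain Eq. (26) with
$$\varphi_p(\lambda)=c(\lambda-\epsilon_pv_{n_p})\,b(\lambda)^{\kappa_p}\prod_{1\le i<n_p}b(\lambda-v_i).\tag{B3}$$

By Lemma 1 and analytic continuation, acting with $\check R(v_i,v_{i+1})$ on blocks $i,i+1$ exchanges $v_i$ and $v_{i+1}$ in this function. Let $h_i=\partial_u\check R(u,v_0)|_{u=v_0}$ on these blocks, and let $\partial_i=\partial/\partial v_i$ at fixed rapidities. Differentiating at $v_1=\dots=v_k=v_0$ gives
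$$h_i\psi=(\partial_{i+1}-\partial_i)\psi,\qquad 1\le i<k.\tag{B4}$$

*Periodicity.—* On $\tilde C$, define
$$\psi^{(q)}=\theta^{-q}\sum_\pi A_\pi\prod_{p=1}^N\varphi_{q+p}(\lambda_{\pi p}).$$
We regard each term as an $N$-periodic assignment of rapidities to particles. At the homogeneous point,
$$\varphi_{p+N}(\lambda)=b(\lambda)^{\hat L-k}b(\lambda-v_0)^k\varphi_p(\lambda).$$
Passing from $q$ to $q+1$ moves one rapidity $\lambda_a$ from the first place to the last. This multiplies the term by
$$\theta^{-1}\,b(\lambda_a)^{\hat L-k}\,b(\lambda_a-v_0)^k\prod_{a'\ne a}\frac{b(\lambda_{a'}-\lambda_a)}{b(\lambda_a-\lambda_{a'})},$$
which equals 1 by Eq. (27). Hence $\psi^{(q)}=\psi$ term by term. Since $\kappa_{p+t}=\kappa_p+\kappa$,
$$\psi((x_{p+t})_p)=\theta^t\prod_ab(\lambda_a)^{-\kappa}\,\psi^{(t)}(x)=\zeta\,\psi(x).$$

*Eigenvalue.—* Fix $x\in\tilde C$. Let the particles in blocks $1,\dots,k$ be $q+1,\dots,q+N$, and let those in blocks $2,\dots,k+1$ be $q'+1,\dots,q'+N$. Restore independent parameters $v_1,\dots,v_{k+1}$ through Eq. (B3).

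Up to a constant, $\psi^{(q)}$ is the open-chain function on blocks $1,\dots,k$. Up to a factor depending only on $v_1$, $\psi^{(q')}$ is the one on blocks $2,\dots,k+1$. We apply Eq. (B4) to the former for $h_1,\dots,h_{k-1}$, and to the latter for $h_k$. At the homogeneous point, this gives
$$\frac{(\tilde H\psi)(x)}{\sin\mu}=(\partial_k-\partial_1)\psi^{(q)}(x)+(\partial_{k+1}-\partial_k)\psi^{(q')}(x).$$

We compare logarithmic derivatives term by term. Put $f(\lambda)=(\log b)'(\lambda-v_0)$.

- A particle in blocks $2,\dots,k$ occurs in both functions. It contributes $(\partial_{k+1}-\partial_1)\log\varphi_p=f(\lambda)$.
- A particle in block 1 occurs in $\psi^{(q)}$, and its image in block $k+1$ occurs in $\psi^{(q')}$. The derivatives of their factors $c$ cancel, leaving $-\partial_k\log b(\lambda-v_k)=f(\lambda)$.

The eigenvalue is therefore $\sin\mu\sum_af(\lambda_a)$, which is Eq. (28).

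*Completeness.—* Take $\mu=\pi/2$, $v_0=0$ and $|\zeta|\ne1$, and put $z_a=b(\lambda_a)=\tan\lambda_a$. Equations (27) become
$$z_a^{\hat L}=(-1)^{N-1}\theta,\qquad \theta^t=\zeta\prod_az_a^\kappa,\tag{B5}$$
and the wave function becomes
$$\psi=\prod_a\frac1{\cos\lambda_a}\ \prod_{a<a'}\frac{1+z_az_{a'}}{z_{a'}-z_a}\ \det\left(z_a^{\,y_p-1}\right).$$
For fixed $\theta$, the determinants formed from $N$ distinct roots of the first equation are the usual free-fermion basis of the eigenspace $\Sigma=\theta$. They have $U=\prod_az_a$. By Theorem 4, those that also obey the second equation form a basis of $\mathcal H_{C,\zeta}$.

By Eq. (23), $|z_a|^{tL/\ell}=|\zeta|$. Hence $z_az_{a'}\neq-1$ for all $a,a'$, including $a=a'$. The rapidities are therefore finite and admissible, and the prefactors are non-zero.

In the variables $\log z_a$ and $\log\theta$, the Jacobian of Eq. (B5) is $\pm\hat L^{N-1}tL/\ell\ne0$. By the implicit function theorem, these solutions persist for all nearby $(\mu,v_0,\zeta)$, and their vectors remain a basis.

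Finally, Eqs. (26) and (27) are rational in $e^{i\lambda_a}$, $\theta$, $e^{i\mu}$, $e^{iv_0}$ and $\zeta$. By Chevalley's theorem, the projection of a constructible set is constructible. So the parameters admitting $\dim\mathcal H_{C,\zeta}$ independent Bethe vectors form a constructible subset of $(\mathbb C^\times)^3$. It contains a non-empty Euclidean open set, and hence the complement of a proper algebraic subset. ∎
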